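\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Mackey Embedding for Algebraic Actions]{A Mackey Embedding for Algebraic Actions of Real Reductive Groups}
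\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clare, Higson and Rom\'an embedded the $C^*$-algebra of the Cartan motion group of a real reductive group $G$ into the reduced $C^*$-algebra of $G$, and showed that the continuous field joining the two algebras is the mapping cone of the embedding. We prove this theorem with $L^2(G)$ replaced by $L^2(X)$, for every smooth real algebraic $G$-variety $X$, and indeed for every Nash $G$-manifold. The algebra on the motion group side is given by limits of isotropy groups; for a symmetric space it is the algebra of the tangent symmetric space. Our embedding is defined over the real numbers, which strengthens the theorem even for $X=G$. The algebraic hypothesis cannot be dropped: the theorem fails for the quotient by a suitable closed one-parameter subgroup.
\end{abstract}

\maketitle

\section{Introduction}

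A real reductive group $G$, with maximal compact subgroup $K$ and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\fs$, contracts through a smooth family of groups $\{G_t\}$ onto its \emph{Cartan motion group} $G_0=K\ltimes\fs$. Mackey \cite{Mackey} predicted that the representations of the two groups should match. His prediction became a bijection between their tempered duals in the work of Higson \cite{Higson}, for complex groups, and of Afgoustidis \cite{Afg}, in general. Higson and Rom\'an \cite{HR}, again for complex groups, and then Clare, Higson and Rom\'an \cite{CHR} found a homomorphism behind the bijection. They constructed a \emph{Mackey embedding} $C^*(G_0)\to C^*_r(G)$, and proved that the continuous field $\{C^*_r(G_t)\}$ is its mapping cone. Afgoustidis and Clare \cite{AC} have since shown that the embedding is a stratified equivalence, and Gaudillot-Estrada \cite{GE} has studied an algebraic form of the deformation.

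These embeddings concern the representation of $G$ on $L^2(G)$. Our aim is to replace it by the representation $\lambda_X$ on $L^2(X)$, where $X$ is an arbitrary Nash (that is, analytic and semialgebraic) $G$-manifold. For instance $X$ may be $G/H$ for any algebraic subgroup $H$; it need not be symmetric, spherical, unimodular or tempered. Write $C^*_X(G)$ for the image of $C^*(G)$ under $\lambda_X$. The isotropy groups of $X$, viewed in $G_t$, accumulate as $t\to0$ on certain subgroups $H_0\subseteq G_0$, and we write $C^*_X(G_0)$ for the image of $C^*(G_0)$ on the sum of the spaces $L^2(G_0/H_0)$. We shall prove in Theorem~\ref{main} that these algebras form a continuous field, and that this field is the mapping cone of an embedding
\[
\alpha\colon C^*_X(G_0)\longrightarrow C^*_X(G).
\]
The embedding commutes with complex conjugation, so the theorem holds for real $C^*$-algebras too. For $X=G$ we obtain the theorem of \cite{CHR}, now over $\R$. When $X=G/H$ is a symmetric space, the single subgroup $H_0=(K\cap H)\ltimes(\fs\cap\mathfrak h)$ suffices. In that case the algebra $C^*_X(G)$ has recently been studied by Afgoustidis, Hochs, Nishikawa and Song \cite{AHNS}.

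We follow the plan of \cite{HR,CHR}: the embedding is a limit
\[
\alpha(\xi_0)=\lim_{t\to0}\alpha_t(\xi_t),
\]
where the automorphisms $\alpha_t$ rescale the continuous parameter of an induced representation. Three further things are needed to carry out the plan. The first is to identify the limit of the norms $\|\lambda_X(\xi_t)\|$, which we do in Section~\ref{s-fields}.

The second is to know that the support of $\lambda_X$ is stable under rescaling. For symmetric spaces this can be read from the Plancherel theorem \cite{Delorme,BS}. For real spherical spaces see \cite{KKOS,DKKS}, and for asymptotic information beyond these see \cite{HOsh}. As we need the statement for all $X$, we include a proof in Section~\ref{s-spectrum}. It borrows from Neretin \cite{Neretin} the idea of continuing a Plancherel formula analytically in a parameter, and it uses the residue method of Langlands \cite{Langlands}, as developed by Heckman and Opdam \cite{HO}.

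The third is a substitute for the $R$-group arguments of \cite{CHR}, since the representations involved are no longer tempered. We rescale along the faces of a Weyl chamber, as Bradd, Higson and Yuncken do on subquotients of $C^*_r(G)$ in \cite{BHY}. Complex conjugation exchanges the chamber with its opposite, and the resulting two rescalings are different. We use the transport along rays that lies halfway between them. It is constructed in Section~\ref{s-induction} and applied in Sections~\ref{s-rescaling} and~\ref{s-limit}.

The main results are assembled in Section~\ref{s-main}. There we also disprove two natural strengthenings. The theorem does not extend to $G/H$ for all closed connected subgroups $H$, and $\alpha$ is not always an isomorphism in $K$-theory.

\section{Deformation spaces and continuous fields}\label{s-fields}

\subsection{The smooth family}
As in \cite{CHR}, $G$ is a real reductive group in the sense of \cite[Sec.\,0.1]{Vogan81}. We realize it as a semialgebraic subgroup of $\mathrm{GL}(n,\R)$ that is stable under transposition. This is possible because $G$ is the product of a vector group and a linear reductive group with compact center and finitely many components. We use the Cartan involution $\theta(g)=(g^{T})^{-1}$, the trace form on $\mathfrak g$, an Iwasawa decomposition $g=\kappa(g)a(g)n(g)$ for $G=KAN$, and the function $\|g\|=\Tr(gg^T)+\Tr((gg^T)^{-1})$.

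A \emph{Nash manifold} is a semialgebraic analytic submanifold of a Euclidean space, and a \emph{Nash map} is an analytic map with semialgebraic graph. Throughout, $X$ is a Nash manifold with a Nash action of $G$, and $\lambda_X$ is the unitary representation on half-densities. Smooth quasi-projective real $G$-varieties are examples, and so is $G/H$ for every semialgebraic subgroup $H$ \cite{Sun}.

Put $\bG=K\times\fs\times[0,\infty)$. The fiber over $0$ is $G_0$, and for $t>0$ the fiber $G_t$ is identified with $G$ by $(k,Y)\mapsto k\exp(tY)$. Multiplication is smooth on $\bG$, and inversion does not depend on $t$. The Haar measures $t^{-\dim\fs}dg$ extend smoothly to $t=0$ \cite[Sec.\,2]{CHR}. For $\xi\in C_c^\infty(\bG)$, with restriction $\xi_t$ to $G_t$, operators such as $\lambda_X(\xi_t)$ are always formed using these measures. The functions $\xi$ that are left and right $K$-finite are dense for the norm $\sup_t\|\xi_t\|_1$.

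\subsection{Limits of subgroups}
We regard closed subgroups of the $G_t$ as closed subsets of $K\times\fs$, with the compact Chabauty--Fell topology. If $t_n\to t_\infty$, then a limit of subgroups of the $G_{t_n}$ is a subgroup of $G_{t_\infty}$. For a compact set $C\subseteq K\times\fs$ we denote by $1_C$ the characteristic function of its image in a coset space. The second inequality below is a form of Fell's continuity of induction \cite{Fell}.

\begin{lemma}\label{chabauty}
Let $t_n\to t_\infty$, and let closed subgroups $H_n\subseteq G_{t_n}$ converge to $H_\infty$. For $n\le\infty$, let $T_n$ be the operator by which $\xi_{t_n}$ acts on $L^2(G_{t_n}/H_n)$. Then for every compact set $C$,
\[
\limsup\|1_CT_n1_C\|\le\|T_\infty\|\le\liminf\|T_n\|.
\]
\end{lemma}

\begin{proof}
Fix $\phi\ge0$ in $C_c(K\times\fs)$ with $\phi(e)>0$, and normalize left Haar measure on $H_n$ so that $\phi$ has integral $1$. The part of $H_n$ in a given compact set is covered by boundedly many $H_n$-translates of $\{\phi>\phi(e)/2\}$, so these measures are locally uniformly bounded. Any vague limit is the normalized Haar measure of $H_\infty$, so they converge vaguely. So do the measures $\Delta_n^{-1/2}dh$, because the modular functions are given by $\Delta_n(h)^{-1}=\int_{H_n}\phi(h'h)\,dh'$.

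Realize $L^2(G_{t_n}/H_n)$ by functions with $\psi(gh)=\Delta_n(h)^{1/2}\psi(g)$. For $b\ge0$ in $C_c(K\times\fs)$ put $b^{(n)}(g)=\int_{H_n}b(gh)\,dh$. Choose $b$ with $b^{(\infty)}>1$ on $C$, and let $b_n=b/\max(1,b^{(n)})$. The operator $V_n\psi=b_n^{1/2}\psi$, with values in $L^2(G_{t_n})$, satisfies $V_n^*V_n=\min(1,b^{(n)})$. So for large $n$, and for $n=\infty$,
\[
\|1_CT_n1_C\|\le\|V_nT_nV_n^*\|\le\|T_n\|.
\]
The middle operator has integral kernel
\[
b_n(g)^{1/2}\,b_n(g')^{1/2}\int_{H_n}\xi_{t_n}(ghg'^{-1})\,\Delta_n(h)^{-1/2}dh .
\]
These kernels are supported in a fixed compact set and converge uniformly, so the middle norms converge. This gives the first inequality, and the second follows on letting $C$ increase.
\end{proof}

The next lemma uses the localization argument that is familiar in coarse geometry; compare \cite{Sako}.

\begin{lemma}\label{localize}
Given $\xi$ and $\varepsilon>0$, there is a compact set $C$ such that for all small $t>0$ and all closed subgroups $H\subseteq G$,
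\[
\|\lambda_{G/H}(\xi_t)\|\le\varepsilon+\sup_{x\in G/H}\|1_C\,\lambda_{G/G_x}(\xi_t)\,1_C\|.
\]
\end{lemma}

\begin{proof}
Let $C_0$ be a symmetric compact set that contains the supports of all $\xi_t$, and let $\delta>0$. As $G_0$ is amenable, there is a probability density $r\in C_c(G_0)$ that is moved less than $\delta$ in $L^1$ by right translations from $C_0$. After renormalizing $r$, the same holds in $G_t$ for small $t$.

Fix a smooth positive measure $dx$ on $G/H$, and let $\chi_x(y)^2dx$ be the image of the probability measure defined by $r$ under $g\mapsto gy$. Then
\[
\int\chi_x(y)^2dx=1\quad\text{and}\quad 1-\delta\le\int\chi_x(g^{-1}y)\chi_x(y)\,dx\le1\qquad(g\in C_0).
\]
So for unit vectors $\psi,\psi'$, the number $\langle\lambda_{G/H}(\xi_t)\psi,\psi'\rangle$ is within $\delta\|\xi_t\|_1$ of $\int\langle\lambda_{G/H}(\xi_t)\chi_x\psi,\chi_x\psi'\rangle dx$. The function $\chi_x$ is supported in $Cx$, where $C=(\operatorname{supp}r)^{-1}$. Now apply the Cauchy--Schwarz inequality.
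\end{proof}

\subsection{The fiber at zero}
Let $X'$ be the $G$-invariant set of points at which $x\mapsto G_x$ is continuous. If $X$ is homogeneous then $X'=X$. In general $X'$ has full measure, because for each $g$ in a countable dense subset of $G$, the Euclidean distance from $g$ to $G_x$ is a semialgebraic function of $x$, and so is continuous almost everywhere.

\begin{definition}\label{def-fiber}
A \emph{limit subgroup} of $X$ is a subgroup $H_0\subseteq G_0$ that is a limit of groups $G_{x_n}\subseteq G_{t_n}$, with $x_n\in X'$ and $t_n\to0$. We denote by $C^*_X(G_0)$ the image of $C^*(G_0)$ in the sum of the representations $L^2(G_0/H_0)$, over all limit subgroups. For $t>0$ we put $C^*_X(G_t)=C^*_X(G)$.
\end{definition}

\begin{theorem}\label{limsup}
For $\xi\in C_c^\infty(\bG)$ we have $\limsup_{t\to0}\|\lambda_X(\xi_t)\|=\|\xi_0\|_{C^*_X(G_0)}$.
\end{theorem}

\begin{proof}
The orbits in $X$ are semialgebraic, hence locally closed, so $\lambda_X$ is a direct integral over the orbit space of the representations $\lambda_{G/G_x}$. Thus $\|\lambda_X(\xi_t)\|$ is the essential supremum of $\|\lambda_{G/G_x}(\xi_t)\|$. By Lemma~\ref{chabauty}, with $t_n$ constant, this is the supremum over $X'$. The second inequality in that lemma now gives ``$\ge$''. For ``$\le$'', choose $t_n\to0$ realizing the upper limit, and use Lemma~\ref{localize} to find $x_n\in X'$ with
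\[
\|\lambda_X(\xi_{t_n})\|\le2\varepsilon+\|1_C\,\lambda_{G/G_{x_n}}(\xi_{t_n})\,1_C\|.
\]
Pass to a subsequence along which $G_{x_n}$ converges, and use the first inequality.
\end{proof}

\section{Parabolic induction and intertwining operators}\label{s-induction}

\subsection{Parameters}
We consider parabolic subgroups $P=L_PN_P=M_PA_PN_P$ that contain $A$, and write $P^-=\theta P$. Orthogonal projection gives inclusions $\fa_P^*\subseteq\fa^*\subseteq\fs^*$. Let $\fa_P^+$ be the open cone of those $\nu\in\fa_P^*$ that pair positively with the roots in $\mathfrak n_P$.

Let $\tau$ be an irreducible unitary representation of $L_P$ with real infinitesimal character, not necessarily tempered, and let $\nu\in\fa_P^*$. The representations
\[
\pi_{P,\tau,\nu}=\Ind_P^G\,e^{i\nu}\tau\quad\text{and}\quad
\rho_{\tau,\nu}=\Ind_{(K\cap L_P)\ltimes\fs}^{G_0}\,\tau|_{K\cap L_P}\otimes e^{i\nu}
\]
both act on $\cH_\tau=L^2(K,H_\tau)^{K\cap L_P}$. For a finite set $F\subseteq\widehat K$ we write $p_F$ for the projection onto the $K$-types in $F$. The space $p_F\cH_\tau$ is finite-dimensional.

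\begin{definition}
A \emph{parameter} is a triple $d=(P,\tau,\nu)$ with $\nu$ in the closure of $\fa_P^+$. It is \emph{regular} if $\nu\in\fa_P^+$. We write $\pi_d$, $\rho_d$ and $\cH_d$ for the objects above, and put
\[
sd=(P,\tau,s\nu)\quad(s>0),\qquad \bar d=(P^-,\bar\tau,-\nu).
\]
\end{definition}

\begin{theorem}[{\cite[Thm.\,16.10]{Knapp}, \cite[Cor.\,3.5]{Vogan00}}]\label{KV}
If $d$ is regular then $\pi_d$ is irreducible, and every irreducible unitary representation of $G$ arises in this way. Two regular parameters give equivalent representations if and only if they are conjugate under $N_K(\fa)$, up to equivalence of the inducing representations.
\end{theorem}

\begin{lemma}\label{stages}
For every parameter $d$ there are finitely many inequivalent regular parameters $d_i$ and a unitary equivalence $I$ from $\pi_d$ to $\bigoplus_i\pi_{d_i}\otimes1_{m_i}$. Every such $I$ also intertwines $\pi_{sd}$ with $\bigoplus_i\pi_{sd_i}\otimes1_{m_i}$, for all $s>0$.
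\end{lemma}

\begin{proof}
Let $Q\supseteq P$ be the parabolic subgroup with $\nu\in\fa_Q^+$. The representation $\Ind_{P\cap L_Q}^{L_Q}\tau$ is a finite sum of irreducible representations with real infinitesimal character, and $e^{is\nu}$ is a character of $L_Q$. So induction in stages decomposes all the $\pi_{sd}$ at once, by a unitary that does not depend on $s$. By Theorem~\ref{KV} and Schur's lemma, any other $I$ is obtained from this one using right translations by elements of $N_K(\fa)$, equivalences of inducing representations, and operators on multiplicity spaces. These too are independent of $s$.
\end{proof}

\subsection{Intertwining operators}
Let $P$ and $P'$ be adjacent parabolic subgroups with the same Levi factor. Let $\beta$ be the reduced root of $\fa_P$ that is positive for $P$ and negative for $P'$, and let $L_\beta$ be the centralizer of $\ker\beta$. The operators below are normalized Knapp--Stein operators. We derive the few properties that we need.

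\begin{lemma}\label{rankone}
There are unitary operators $\sR(y)$ on $\cH_\tau$, for $y\ge0$, induced from $(K\cap L_\beta)$-equivariant operators, such that $\sR(y)$ intertwines $\pi_{P,\tau,\nu}$ with $\pi_{P',\tau,\nu}$ whenever $\langle\nu,\beta\rangle=y$. On each $p_F\cH_\tau$ the function $\sR$ is smooth, and $\sR'(y)=O((1+y)^{-2})$.
\end{lemma}

\begin{proof}
By induction in stages we may assume that $G=L_\beta$, and after twisting by a character, that $\nu=y\beta/|\beta|^2$. For $y>0$ the two representations have the same character, and the first is irreducible. So there is a unitary intertwiner, unique up to a scalar.

Its restriction to a nonzero space $p_F\cH_\tau$ spans the solutions of the linear equations expressing that an operator intertwines the actions of $p_Fup_F$, for all $u$ in the algebra generated by $\mathfrak g$ and $K$. The coefficients of these equations are polynomials in $y$. So there is a polynomial solution $R_F(y)$ with no zeros, and $R_F^*R_F=r_F(y)$ is a positive scalar polynomial. The unitary $R_F/\sqrt{r_F}$ is smooth on $[0,\infty)$, and is a smooth function of $1/y$ at infinity.

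Normalize $\sR(y)$ to equal this unitary for one set $F_0$. For $F\supseteq F_0$ it then differs from $R_F/\sqrt{r_F}$ by a scalar that can be computed on $p_{F_0}\cH_\tau$, and that therefore has the same smoothness. Define $\sR(0)$ by continuity.
\end{proof}

\subsection{Transport along rays}
Join $P$ to $P^-$ by a minimal gallery of adjacent parabolic subgroups, crossing the walls of roots $\beta_1,\dots,\beta_k$ in turn. For $d=(P,\tau,\nu)$ put $y_i=\langle\nu,\beta_i\rangle\ge0$, and
\[
\sS_d=\sR_k(y_k)\cdots\sR_1(y_1),\qquad \sT_d=\sS_d^*\,\frac{d}{ds}\Big|_{s=1}\sS_{sd}.
\]
Then $\sS_d$ intertwines $\pi_d$ with $\pi_{P^-,\tau,\nu}$. The operator $\sT_d$, an analogue of the time delay in scattering theory, is skew-adjoint on each $p_F\cH_\tau$. There it is a sum of $k$ terms
\begin{equation}\label{delay}
\sT^i_d=(\sR_i\cdots\sR_1)^*\,y_i\sR_i'\,\sR_{i-1}\cdots\sR_1,\qquad \|\sT^i_d\|\le \frac{C\,y_i}{(1+y_i)^2}.
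\end{equation}

\begin{definition}
We define unitary operators $\sU_d(s)$ on $\cH_d$, for $s>0$, by solving on each $K$-isotypical subspace the equation
\[
s\,\sU_d'(s)=\tfrac12\,\sU_d(s)\,\sT_{sd},\qquad\sU_d(1)=1.
\]
\end{definition}

These operators are strongly continuous in $(\nu,s)$, and
\begin{equation}\label{cocycle}
\sU_d(ss')=\sU_d(s)\,\sU_{sd}(s').
\end{equation}
By \eqref{delay} the strong limit $\sU_d(\infty)$ exists for each $d$, and is unitary. Changing the gallery or the normalizations multiplies $\sS_d$ by a scalar, by Schur's lemma for regular $d$ and by continuity in general. It therefore multiplies $\sU_d(s)$ by a scalar, and does not affect conjugation by $\sU_d(s)$.

Let $J\colon\cH_\tau\to\cH_{\bar\tau}$ be complex conjugation. It carries $\pi_{P^-,\tau,\nu}$ to $\pi_{\bar d}$. So the antiunitary $\Theta_d=J\sS_d$ satisfies
\begin{equation}\label{theta}
\pi_{\bar d}(\bar b)=\Theta_d\,\pi_d(b)\,\Theta_d^{-1}\qquad(b\in C^*(G)).
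\end{equation}

\begin{lemma}\label{natural}
For $I$ as in Lemma~\textup{\ref{stages}}, there are unitary matrices $B_i(s)$ such that $I\,\sU_d(s)\,I^*=\bigoplus_i\sU_{d_i}(s)\otimes B_i(s)$.
\end{lemma}

\begin{proof}
Write $d_i=(Q_i,\tau_i,\nu_i)$. Apply Lemma~\ref{stages} to $\bar d$ and conjugate by $J$. This gives a unitary $I'$, independent of $s$, from $\pi_{P^-,\tau,s\nu}$ to $\bigoplus\pi_{Q_i^-,\tau_i,s\nu_i}\otimes1_{m_i}$. By Schur's lemma,
\[
I'\sS_{sd}I^*=\bigoplus\sS_{sd_i}\otimes D_i(s)
\]
for smooth unitary matrices $D_i(s)$. Hence $I\sT_{sd}I^*$ is the direct sum of the operators $\sT_{sd_i}\otimes1+1\otimes sD_i^*D_i'$, and the differential equation splits accordingly.
\end{proof}

\begin{lemma}\label{real}
If $d$ is regular, then $\sU_{\bar d}(s)$ is a scalar multiple of $\Theta_d\,\sU_d(s)\,\Theta_{sd}^{-1}$.
\end{lemma}

\begin{proof}
By Schur's lemma $\sS_{\bar d}$ is a scalar multiple of $J\sS_d^*J^{-1}$, so $\sT_{\bar d}=-\Theta_d\sT_d\Theta_d^{-1}$ modulo scalars. Put $V(s)=\Theta_d\sU_d(s)\Theta_{sd}^{-1}$. Since $s\frac d{ds}\sS_{sd}^*=-\sT_{sd}\sS_{sd}^*$, we have
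\[
sV'(s)=\Theta_d\,\sU_d(s)\bigl(\tfrac12\sT_{sd}-\sT_{sd}\bigr)\Theta_{sd}^{-1}
=\tfrac12V(s)\bigl(-\Theta_{sd}\sT_{sd}\Theta_{sd}^{-1}\bigr).
\]
Up to a scalar term this is the equation for $\sU_{\bar d}$.
\end{proof}

The last proof explains the factor $\frac12$. Without it, or with $\sU=1$, we would obtain the rescalings attached to the two opposite chambers. These differ already for the spherical principal series of $\mathrm{SL}(2,\R)$, on which \cite{CHR} uses $\sU=1$.

\section{The spectrum of a Nash $G$-manifold}\label{s-spectrum}

\subsection{Statement of the result}
The following is all that we shall use from this section.

\begin{theorem}\label{spectrum}
There are countably many triples $(P_j,\tau_j,V_j)$, where $V_j\subseteq\fa_{P_j}^*$ is a linear subspace that meets $\fa_{P_j}^+$, with the following properties.
\begin{enumerate}
\item[(i)] Each $K$-type occurs in $\cH_{\tau_j}$ for only finitely many $j$.
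\item[(ii)] If $C_j$ is the closure of $V_j\cap\fa^+_{P_j}$, then $\lambda_X$ is weakly equivalent to the family of all $\pi_{P_j,\tau_j,\nu}$ with $\nu\in C_j$.
\end{enumerate}
\end{theorem}

In the proof, parabolic subgroups are standard. Extend $\fa$ to a $\theta$-stable Cartan subalgebra $\mathfrak t\oplus\fa$, let $W$ be its complex Weyl group, and put $E=i\mathfrak t^*\oplus\fa^*$. This Euclidean space has a rational structure, given by the algebraic characters. We extend its inner product bilinearly to $E_\C$, and take real parts and conjugates with respect to $E$.

The infinitesimal character of $\pi_{P,\tau,\nu}$ is $\Lambda=\Lambda_\tau+i\nu$, where $\Lambda_\tau\in E$ is orthogonal to $\fa_P^*$. Unitarity implies that $\theta\bar\Lambda\in W\Lambda$. If $p_F\cH_\tau\ne0$, then $|\Lambda_\tau|$ is bounded in terms of $F$, since in a unitary representation the Casimir operator of $L_P$ is bounded above by that of $K\cap L_P$. By a theorem of Harish-Chandra, only finitely many $\tau$ have a given $\Lambda_\tau$.

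Fix $F$, and $f_1,f_2\in p_FC_c^\infty(X)$. The decomposition of $\lambda_X$ attaches to this pair a complex measure on $\widehat G$. Push it forward to $E_\C/W$, lift it to a $W$-invariant measure on $E_\C$, and multiply by $e^{\langle\Lambda,\Lambda\rangle}$. Call the result $\mu=\mu_{f_1,f_2}$. As $\re\Lambda$ is bounded on its support, $\mu$ integrates $e^{c|\Lambda|}$ for every $c$.

\subsection{Zeta integrals}
We need the following form of a theorem of Atiyah \cite{Atiyah} and of Bernstein and Gelfand \cite{BG}.

\begin{lemma}\label{zeta}
Let $Y$ be a Nash manifold with a positive Nash density $dy$, positive Nash functions $h_1,\dots,h_k$, and a bounded Nash map $\iota\colon Y\to\R^l$. Write $h^s=\prod h_i^{s_i}$, and suppose that $h^s$ is integrable for some $s$. There is a finite list of rational affine functions $\ell_j$ such that $h^s$ is integrable exactly when all $\re\ell_j(s)>0$, and such that for every $u\in C^\infty(\R^l)$ and $N\ge1$,
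\[
\prod_j\prod_{0\le m<N}(\ell_j(s)+m)\cdot\int_Yu(\iota(y))\,h(y)^s\,dy
\]
extends holomorphically to the set where all $\re\ell_j>-N$, with polynomial growth in $\im s$, locally uniformly in $\re s$.
\end{lemma}

\begin{proof}
After removing a null set and subdividing, we may assume that $Y$ is a connected open subset of $\R^d$, and that $dy$ is $h_0$ times Lebesgue measure. Apply Hironaka's theorem to the projective closure of the graph of $(h_0,\dots,h_k,\iota)$. We obtain a smooth projective model on which the coordinate functions are morphisms to $\mathbb P^1$, and on which their zeros and poles, those of the volume form, and the boundary of $Y$ lie in a divisor with simple normal crossings. Being bounded, $\iota$ is smooth up to the boundary of $Y$. A finite partition of unity reduces the integral to integrals over orthants of $\phi(y,s)\prod y_j^{\ell_j(s)-1}$. Here $\phi$ is smooth and compactly supported in $y$ and entire in $s$, its $y$-derivatives grow polynomially in $\im s$, and $\phi(0,s)\neq 0$ when $u=1$. Integrate by parts $N$ times in each variable.
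\end{proof}

Let $q$ be a $W$-invariant polynomial on $E_\C$. There is a function $\gamma_q$ on $G$ that acts as $q(\Lambda)e^{\langle\Lambda,\Lambda\rangle}p_F$ in every irreducible unitary representation, and whose derivatives all decay faster than any power of $\|g\|$. Indeed the Casimir operator is a Laplacian on $G$ plus twice the Casimir operator of $K$. So $\gamma_q$ is obtained from the heat kernel, which satisfies Gaussian estimates \cite{Robinson}, by applying an element of the center of the enveloping algebra and convolving with a finite combination of characters of $K$. Put $\varphi(g)=\langle\lambda_X(g)f_1,f_2\rangle$. The function
\[
I_q(z)=\int_G\gamma_q(g)\,\varphi(g)\,\|g\|^{-z}dg
\]
is entire, and $I_q(0)=\int q\,d\mu$.

For large $\re z$ we may insert Harish-Chandra's inversion formula \cite{HC} for $\gamma_q$; see also \cite[Ch.\,XIII]{Knapp}. This gives a finite sum, over pairs $(P,\sigma)$ with $\sigma$ in the discrete series of $M_P$:
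\begin{equation}\label{plancherel}
I_q(z)=\sum_{P,\sigma}\int_{\fa_P^*}q(\Lambda)\,e^{\langle\Lambda,\Lambda\rangle}Z_\sigma(\Lambda,z)\,m_\sigma(\nu)\,d\nu ,\qquad\Lambda=\Lambda_\sigma+i\nu,
\end{equation}
where
\[
Z_\sigma(\Lambda,z)=\int_G\Tr\bigl(p_F\,\pi_{P,\sigma,\nu}(g^{-1})\bigr)\varphi(g)\|g\|^{-z}dg.
\]
The $\Lambda_\sigma$ lie in a fixed rational lattice. The Plancherel density $m_\sigma$ has no real poles. It is a polynomial times a product of hyperbolic tangents and cotangents of numbers $\frac\pi2\langle\nu,\beta^\vee\rangle$, for roots $\beta\in\fa_P^*$.

Embed $\sigma$ in a principal series representation of $M_P$ by Casselman's theorem, and use that representation to choose $\Lambda_\sigma$ in its Weyl group orbit. By induction in stages,
\[
\Tr\bigl(p_F\,\pi_{P,\sigma,\nu}(g^{-1})\bigr)=\int_Ku_\sigma(\kappa(gk),k)\,a(gk)^{-\Lambda-\rho}\,dk,
\]
where $\rho$ is the half-sum of the positive restricted roots, and $u_\sigma$ is smooth and independent of $\nu$. Embed $X$ as a bounded Nash submanifold of a Euclidean space. Its Riemannian density $dx$ is then Nash and has finite mass, and
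\[
\varphi(g)=\int_Xf_1(g^{-1}x)\overline{f_2(x)}\,j(g,x)^{1/2}dx
\]
with a Nash Jacobian $j$. So $Z_\sigma$ is an integral of the type in Lemma~\ref{zeta}, over $Y=G\times X\times K$, with $\iota=(g^{-1}x,x,\kappa(gk),k)$. The data $F$, $f_1$, $f_2$ and $\sigma$ enter only through the function $u$. After clearing denominators, the poles of $Z_\sigma$ lie on hyperplanes
\begin{equation}\label{poles}
\beta(\Lambda)+cz-k=0\qquad(k\in\Z),
\end{equation}
where $(\beta,c)$ runs through a finite list of rational pairs that depends only on $X$.

Choose a finite set $\mathcal B$ of nonzero rational linear forms on $E$, stable under $W$ and $\theta$. We require it to contain the nonzero $\beta$ in this list, the coroots, and forms that cut out each $\fa_P^*$ and are integral on all $\Lambda_\sigma$. A \emph{flat} is $E$ or a nonempty intersection of hyperplanes $\{\beta=k\}$, with $\beta\in\mathcal B$ and $k\in\Z$. Thus $\Lambda_\sigma+\fa_P^*$ is a flat. The \emph{center} of a flat is its point nearest to $0$. The set of centers is locally finite, and stable under $W$ and $\theta$.

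\subsection{Residues}
Let $V$ be a flat through $0$. An \emph{elementary distribution} on $E$, carried by $V$, is one of the form
\[
\phi\longmapsto\Bigl\langle\prod_j(\beta_j\pm i0)^{-n_j},\ \Phi\cdot(D\phi)|_V\Bigr\rangle.
\]
Here the $\beta_j\in\mathcal B$ are linearly independent on $V$, $D$ is a constant coefficient differential operator on $E$, and $\Phi$ is a real-analytic function on $V$ whose derivatives are all $O(e^{-c|y|})$ for every $c$.

\begin{lemma}\label{residue}
There are a finite set $\mathcal X$ of centers, and for each $x\in\mathcal X$ a finite sum $\Xi_x$ of elementary distributions carried by subspaces of $x^\perp$, such that for all polynomials $q$,
\begin{equation}\label{formula}
\int q\,d\mu=\sum_{x\in\mathcal X}\bigl\langle\Xi_x,\,q(x+i\,\cdot\,)\bigr\rangle.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat invariant $q$, since we may then average over $W$. Fix a real $z_0$ so large that all the integrals in \eqref{plancherel} converge absolutely near $z_0$, and let $R$ be large. In the region $|\re\Lambda|<R$, $|z|<R$, the integrand of a term in \eqref{plancherel} is $q\Phi/\prod\ell_j$. The $\ell_j(\Lambda,z)=\beta_j(\Lambda)+c_jz-k_j$ are finitely many forms as in \eqref{poles}, or forms $\beta^\vee(\Lambda)-k$ coming from $m_\sigma$, and none vanishes at $(\Lambda_\sigma,z_0)$. The function $\Phi$ is holomorphic and $O(e^{-c|\im\Lambda|})$ for every $c$, locally uniformly in the other variables. By Cauchy's estimates its derivatives have the same property.

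A linear relation among the $\beta_j|_{\fa_P^*}$ shows that some combination of the $\ell_j$ depends on $z$ alone. If this combination is nonzero we can use it to cancel a factor from the denominator, and otherwise to trade one form for another. By this partial fraction process we reduce to terms
\[
r(z)\int_{\Lambda_\sigma+i\fa_P^*}\frac{q(\Lambda)\Phi(\Lambda,z)}{\prod\ell_j(\Lambda,z)^{n_j}}\,d\Lambda,
\]
with $r$ rational and the $\beta_j$ independent on $\fa_P^*$. Choose $v\in\fa_P^*$ with $\beta_j(v)+c_j=0$ for all $j$. It can be taken from a finite set that does not depend on $R$. For $z$ near $z_0$, Cauchy's theorem allows us to rewrite the term as
\[
r(z)\int_{\Lambda_\sigma+i\fa_P^*}\frac{(q\Phi)(\Lambda+(z-z_0)v,\,z)}{\prod\ell_j(\Lambda,z_0)^{n_j}}\,d\Lambda .
\]
If $R$ is large enough, this is meromorphic for $|z-z_0|<z_0+1$. Take constant Laurent coefficients at $z=0$, and note that $\ell_j(\Lambda,z_0)=\ell_j(\Lambda-z_0v,0)$. We find that $I_q(0)$ is a finite sum of integrals
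\begin{equation}\label{shape}
\int_{x+iV}\frac{\Phi\cdot Dq}{\prod(\beta_j-k_j)^{n_j}}\,d\Lambda .
\end{equation}
In each of them $x+V$ is a flat, $|x|<R$, the $\beta_j$ are independent on $V$, and $\beta_j(x)\ne k_j$. The new $\Phi$ is holomorphic on the part of the complexified flat where $|\re\Lambda|<R$, with the same decay as before.

We now argue by induction on $\dim V$. Let $x_0$ be the center of $x+V$; then $V\perp x_0$ and $|x_0|<R$. Move $x$ within the flat and the ball of radius $R$ to a generic point near $x_0$, crossing the hyperplanes $\beta_j=k_j$ one at a time. Each crossing contributes a residue, which is a sum of integrals \eqref{shape} over a smaller flat. In the remaining integral, absorb into $\Phi$ the factors that do not vanish at $x_0$, and let $x$ tend to $x_0$ along a ray. The result is an elementary distribution applied to $q(x_0+i\,\cdot\,)$.
\end{proof}

Positivity lets us pass from this identity on polynomials to an identity of distributions.

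\begin{lemma}\label{measure}
The measure $\mu$ is carried by finitely many sets $x+iE$, with $x$ a center. On each of them it is a finite sum of elementary distributions.
\end{lemma}

\begin{proof}
Enlarge $\mathcal X$ to consist of all centers in a large ball about $0$, and put $Z=\bigcup_{x\in\mathcal X}(x+ix^\perp)$. Let $\mathcal E$ be the algebra spanned by the functions $e^{\langle\Lambda,b\rangle}$, $b\in E$. Taylor expansion and dominated convergence extend \eqref{formula} to products of polynomials and elements of $\mathcal E$. If $x$ has maximal norm in $\mathcal X$, then the function
\[
\zeta(\Lambda)=\langle\Lambda-x,x\rangle
\]
vanishes on $x+ix^\perp$, while $\re\zeta$ is a negative constant on $x'+iE$ for every other $x'\in\mathcal X$.

We claim that for $\Lambda_0\notin Z$ there is $q\in\mathcal E$ with $|q|\le1$ on $Z$ and $|q(\Lambda_0)|>1$. We prove this for arbitrary finite sets $\mathcal X$, by induction on their size. If $\zeta(\Lambda_0)=0$, then $b=\re\Lambda_0-x$ is nonzero, and we take $q=e^{n\zeta+\langle\Lambda-x,b\rangle}$ with $n$ large. Otherwise we take $q=\frac12(1-e^{\varepsilon\zeta})q_1^n$, where $q_1$ serves for $\mathcal X\setminus\{x\}$, $\varepsilon>0$ is small and $n$ is large. This proves the claim. We may take $q$ to be $W$-invariant, by passing to a suitable power sum $|W|^{-1}\sum_wq(w\Lambda)^n$; these sums are unbounded at $\Lambda_0$.

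Suppose that $f_1=f_2$, so that $\mu\ge0$. The function $r(\Lambda)=q(\Lambda)\overline{q(\theta\bar\Lambda)}$ belongs to $\mathcal E$ and equals $|q|^2$ on the support of $\mu$. On $Z$ we have $|r|\le1$, and the derivatives of $r$ are bounded. So \eqref{formula} gives $\int|q|^{2n}d\mu=O(n^N)$, where $N$ bounds the orders of the $\Xi_x$. Hence $|q|\le1$ on the support of $\mu$, and so this support lies in $Z$. The same follows for general $f_1,f_2$, since $\mu_{f_1,f_2}$ is absolutely continuous with respect to $\mu_{f_2,f_2}$.

Let $\Xi'_x$ be the difference between $\Xi_x$ and the restriction of $\mu$ to $x+iE$. It has order at most $N$ and is supported in $x^\perp$, and the sum of the $\Xi'_x$ annihilates polynomials. We show by induction on the size of $\mathcal X$ that such distributions vanish. Multiplication by $\zeta^{N+1}$ removes the term for a center $x$ of maximal norm. The other terms then vanish by induction, since $\zeta$ has no zeros on $x'+iE$. So $\Xi_x'$ itself annihilates polynomials, hence $\mathcal E$, and its Fourier transform is zero.
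\end{proof}

\subsection{Restriction to strata}
For a flat $V$ through $0$, let $V^\circ$ be the complement in $V$ of the hyperplanes $\ker\beta$, $\beta\in\mathcal B$, that do not contain $V$. These finitely many sets partition $E$.

\begin{lemma}\label{strata}
If a finite sum of elementary distributions is a measure, then its restriction to $V^\circ$ has a density with respect to Lebesgue measure on $V$. The density is a real-analytic function on $V$ divided by a polynomial.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(V^\circ)$ and $\chi\in C_c^\infty(V^\perp)$, with $\chi(0)=1$. As $\varepsilon\to0$, the integral of $g(y')\chi(y''/\varepsilon)$ against the measure tends to the integral of $g$ against its restriction to $V$.

For small $\varepsilon$, an elementary distribution carried by $V_1$ contributes only if $V\subseteq V_1$. Its factors $\beta_j$ that are nonzero on $V$ have no zeros on the support of the test function. The other factors form a distribution in $y''\in V_1\cap V^\perp$ that is homogeneous of integer degree. Replace $y''$ by $\varepsilon y''$, integrate by parts in $y'$, and use Taylor's formula. The contribution becomes a Laurent polynomial in $\varepsilon$, plus $o(1)$. Its coefficients are integrals $\int_Vg\Psi$, where $\Psi$ is independent of $g$ and is an analytic function divided by a product of forms $\beta_j$. The limit of the sum of all contributions is the sum of their constant terms.
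\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Let $f\in p_FC_c^\infty(X)$ and fix $P$. By Lemma~\ref{measure}, the spectral measure of $f$ involves only representations $\pi_{P,\tau,\nu}$ for which $\Lambda_\tau$ is a center and $p_F\cH_\tau\ne0$. There are finitely many such $\tau$. For each of them there is a positive $\End(p_F\cH_\tau)$-valued measure $M_\tau$ on $\fa_P^+$, such that the family $\pi_{P,\tau,\nu}$ contributes $\int\Tr(\pi_{P,\tau,\nu}(g)\,dM_\tau(\nu))$ to $\langle\lambda_X(g)f,f\rangle$.

Let $u$ be in the algebra generated by $\mathfrak g$ and $K$, and take $f_1=\lambda_X(p_Fu)f$ and $f_2=f$. Two elements of $\fa^*$ that are $W$-conjugate are conjugate under the restricted Weyl group \cite[Lemma\,3.4]{Vogan00}. So the image of $\mu_{f_1,f_2}$ under $\Lambda\mapsto\im\Lambda$, restricted to $\fa_P^+$, is
\begin{equation}\label{sum}
|W\nu|^{-1}e^{-|\nu|^2}\sum_\tau e^{|\Lambda_\tau|^2}\Tr\bigl(\pi_{P,\tau,\nu}(p_Fup_F)\,dM_\tau(\nu)\bigr).
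\end{equation}
The number $|W\nu|$ is constant on $\fa_P^+$. If $V^\circ$ meets $\fa_P^+$, then $V\subseteq\fa_P^*$, and by Lemmas~\ref{measure} and~\ref{strata} the measure \eqref{sum} has a density on $V^\circ\cap\fa_P^+$ of the kind described in Lemma~\ref{strata}.

Fix $\nu_0\in V^\circ\cap\fa_P^+$. The representations $\pi_{P,\tau,\nu_0}$ are irreducible and inequivalent, so the $p_Fup_F$ span $\bigoplus_\tau\End(p_F\cH_\tau)$ at $\nu_0$. They depend polynomially on $\nu$. By Cramer's rule, a polynomial that is nonzero at $\nu_0$, times $\Tr M_\tau$, is a combination of measures \eqref{sum} with coefficients that are analytic on $V$. Since $\nu_0$ is arbitrary, $\Tr M_\tau$ is absolutely continuous on $V^\circ\cap\fa_P^+$. Its density is an analytic function on $V$ divided by a polynomial, so it is either zero or equivalent to Lebesgue measure there.

Let the $(P_j,\tau_j,V_j)$ be the triples for which the second case occurs for some $f$. Then (i) holds because each $\Lambda_{\tau_j}$ is a center. As the functions $f$ are dense in $L^2(X)$, the spectral measure of $\lambda_X$ is equivalent to the sum of the Lebesgue measures on these families. Since $\pi_{P,\tau,\nu}$ is continuous in $\nu$, (ii) follows.
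\end{proof}

\section{Rescaling automorphisms}\label{s-rescaling}

\subsection{Structure of the C*-algebra}
Let $\mathcal D$ be the disjoint union of the cones $C_j$, regarded as a set of parameters. The Casimir operator acts in $\pi_{P,\tau,\nu}$ by $c_\tau-|\nu|^2$, for a constant $c_\tau$. It follows that $\pi_{P,\tau,\nu}(b)\to0$ as $\nu\to\infty$, for every $b\in C^*(G)$. So Theorem~\ref{spectrum} gives an isometric embedding into a $c_0$-direct sum,
\[
C^*_X(G)\longrightarrow\mathcal C=\bigoplus_jC_0\bigl(C_j,\mathfrak K(\cH_{\tau_j})\bigr).
\]

\begin{lemma}\label{image}
The image consists of those $b\in\mathcal C$ for which $Tb(d)=b(d')T$, for all $d,d'\in\mathcal D$ and all $G$-intertwiners $T\colon\cH_d\to\cH_{d'}$.
\end{lemma}

\begin{proof}
These $b$ form a liminal $C^*$-algebra $\mathcal C'$ that contains the image. Every irreducible representation of $\mathcal C'$ occurs in the evaluation at some $d$ \cite[2.10.2]{Dixmier}. The two algebras have the same intertwiners between evaluations. So irreducible representations of $\mathcal C'$ remain irreducible on $C^*_X(G)$, and inequivalent ones remain inequivalent. The Stone--Weierstrass theorem \cite[11.1.6]{Dixmier} shows that the algebras are equal.
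\end{proof}

We say that a regular parameter $d$ \emph{belongs to $X$} if $\pi_d$ factors through $C^*_X(G)$. By \cite[2.10.2]{Dixmier} again, this happens exactly when $\pi_d$ is a summand of some $\pi_{d'}$ with $d'\in\mathcal D$. In that case $sd$ belongs to $X$, by Lemma~\ref{stages}. So does $\bar d$, because $\lambda_X$ is a real representation.

\subsection{The automorphisms}

\begin{theorem}\label{rescale}
There is a unique continuous one-parameter group of automorphisms $\alpha_t$ of $C^*_X(G)$, $t>0$, such that
\begin{equation}\label{alphat}
\pi_d(\alpha_t(b))=\sU_d(t^{-1})\,\pi_{t^{-1}d}(b)\,\sU_d(t^{-1})^*
\end{equation}
for every regular $d$ that belongs to $X$. It commutes with complex conjugation.
\end{theorem}

\begin{proof}
Use \eqref{alphat} for $d\in\mathcal D$ to define $\alpha_t$ on $\mathcal C$. By \eqref{cocycle} and the continuity of $\sU$, this is a continuous one-parameter group.

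Let $b\in C^*_X(G)$ and $d\in\mathcal D$. By Lemmas~\ref{stages} and~\ref{natural}, the operator $\alpha_t(b)(d)$ preserves every irreducible summand $\pi_{d_i}$ of $\pi_d$, however it is embedded, and acts there by the right-hand side of \eqref{alphat} for $d_i$. Hence $\alpha_t(b)$ commutes with all intertwiners. By Lemma~\ref{image} it lies in $C^*_X(G)$, and \eqref{alphat} holds as stated. Uniqueness is clear.

Finally, put $s=t^{-1}$. By \eqref{theta} and Lemma~\ref{real},
\[
\pi_{\bar d}(\alpha_t(\bar b))=\Theta_d\,\sU_d(s)\,\pi_{sd}(b)\,\sU_d(s)^*\,\Theta_d^{-1}=\pi_{\bar d}\bigl(\overline{\alpha_t(b)}\bigr).\qedhere
\]
\end{proof}

\section{The limit formula}\label{s-limit}

\subsection{Limit formula for representations}
The following is proved in \cite[Sec.\,6]{CHR} for representations induced from the discrete series.

\begin{theorem}\label{limitrep}
If $\xi\in C_c^\infty(\bG)$, then $\pi_{P,\tau,t^{-1}\nu}(\xi_t)\to\rho_{\tau,\nu}(\xi_0)$ in norm as $t\to0$, uniformly in $\nu\in\fa_P^*$.
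\end{theorem}

\begin{proof}
We may assume that $P$ is standard and that $\xi$ is left and right $K$-finite, so that all the operators live on one finite-dimensional space. In the compact model,
\[
(\pi_{P,\tau,\nu}(g)\phi)(k)=a(g^{-1}k)^{-i\nu}\,(\pi_{P,\tau,0}(g)\phi)(k).
\]
For $Y\in\fs$ we have $\nu(\log a(\exp(-tY)k))=-t\nu(\Ad_k^{-1}Y)+O(t^2)$. So $\pi_{P,\tau,t^{-1}\nu}(k\exp tY)$ tends strongly to $\rho_{\tau,\nu}(k,Y)$, uniformly for bounded $Y$ and $\nu$. Integration proves the theorem for bounded $\nu$.

If $\Omega$ is the Casimir operator, then $t^2\Omega$ extends to a smooth fiberwise differential operator on $\bG$. It acts by $t^2c_\tau-|\nu|^2$ in $\pi_{P,\tau,t^{-1}\nu}$, and at $t=0$ by $-|\nu|^2$ in $\rho_{\tau,\nu}$. So both sides are $O(|\nu|^{-2})$ for large $\nu$, uniformly in $t\le1$.
\end{proof}

\subsection{Limit formula for rescaling automorphisms}
The convergence of $\sU_d(s)$ to $\sU_d(\infty)$ need not be uniform near the walls of the chamber. However, the terms responsible for this commute with the representations of $G_0$ on those walls.

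\begin{lemma}\label{uniform}
Fix $(P,\tau)$ and $\xi_0\in C_c^\infty(G_0)$. As $s\to\infty$, the operators $\sU_d(s)\rho_d(\xi_0)\sU_d(s)^*$ converge in norm, uniformly over all parameters $d=(P,\tau,\nu)$.
\end{lemma}

\begin{proof}
We may assume that $\xi_0$ is left and right $K$-finite, and work on one space $p_F\cH_\tau$. As $\rho_{\tau,\nu}(\xi_0)$ vanishes at infinity, we may also confine $\nu$ to a compact set.

Fix $d_0=(P,\tau,\nu_0)$, and let $Q\supseteq P$ satisfy $\nu_0\in\fa_Q^+$. Choose a minimal gallery that passes through $(P^-\cap L_Q)N_Q$. It first crosses the walls of the roots $\beta_1,\dots,\beta_m$ that are orthogonal to $\nu_0$. For $i\le m$ the group $K\cap L_{\beta_i}$ fixes $\nu_0$, so $\sR_i(y)$ commutes with $\rho_{d_0}$. Hence so does $\sT^i_d$, for all $\nu$. For $i>m$ and $\nu$ near $\nu_0$, \eqref{delay} gives $\|\sT^i_{sd}\|\le C'/s$.

Compare the equation for $\sU$ with the equation in which the terms $i>m$ are omitted. For $s\ge R\ge 1$, we find that $\sU_{Rd}(s/R)$ is within $C''/R$ of a unitary that commutes with $\rho_{d_0}$. By \eqref{cocycle},
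\[
\bigl\|\sU_d(s)\rho_d(\xi_0)\sU_d(s)^*-\sU_d(R)\rho_d(\xi_0)\sU_d(R)^*\bigr\|
\le\frac{2C''\|\xi_0\|_1}{R}+2\|\rho_d(\xi_0)-\rho_{d_0}(\xi_0)\|.
\]
Given $\varepsilon>0$, the right-hand side is less than $\varepsilon$ when $R$ is large and $\nu$ lies in a small neighborhood of $\nu_0$. By compactness the family is uniformly Cauchy.
\end{proof}

\begin{theorem}\label{limitexists}
For $\xi\in C_c^\infty(\bG)$, the limit $b=\lim_{t\to0}\alpha_t(\lambda_X(\xi_t))$ exists in $C^*_X(G)$. For every regular $d$ that belongs to $X$,
\[
\pi_d(b)=\sU_d(\infty)\,\rho_d(\xi_0)\,\sU_d(\infty)^*.
\]
\end{theorem}

\begin{proof}
We may assume that $\xi$ is left and right $K$-finite. Then only finitely many summands of $\mathcal C$ are involved. In each of them the limit exists by Theorem~\ref{limitrep} and Lemma~\ref{uniform}. The formula follows from \eqref{alphat} and Theorem~\ref{limitrep}.
\end{proof}

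\section{The main results}\label{s-main}

\subsection{The Mackey embedding}
Recall from \cite[Sec.\,2.3]{CHR} that the \emph{mapping cone field} of an embedding $\alpha\colon B_0\to B$ has fiber $B_0$ at $0$ and fiber $B$ elsewhere. A section is continuous if it becomes a continuous $B$-valued function once $\alpha$ is applied at $0$.

\begin{theorem}\label{main}
Let $G$ be a real reductive group and let $X$ be a Nash $G$-manifold.
\begin{enumerate}
\item[(i)] The functions in $C_c^\infty(\bG)$ generate a continuous field of $C^*$-algebras $\{C^*_X(G_t)\}_{t\ge0}$.
\item[(ii)] For continuous sections $\{b_t\}$, the formula $\alpha(b_0)=\lim_{t\to0}\alpha_t(b_t)$ defines an embedding
\[
\alpha\colon C^*_X(G_0)\longrightarrow C^*_X(G).
\]
It satisfies $\pi_d\circ\alpha\simeq\rho_d$ for every regular $d$ that belongs to $X$.
\item[(iii)] The $\alpha_t$, together with the identity at $t=0$, give an isomorphism from the field in \textup{(i)} onto the mapping cone field of $\alpha$.
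\item[(iv)] The maps $\alpha_t$ and $\alpha$ commute with complex conjugation. So \textup{(i)} and \textup{(iii)}, and the embedding in \textup{(ii)}, hold also for the real $C^*$-algebras generated by real-valued functions.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $t\mapsto\|\lambda_X(\xi_t)\|$ is continuous for $t>0$, because $\xi_t$ varies continuously in $L^1(G)$. By Theorem~\ref{limitexists} it has a limit at $0$, as the $\alpha_t$ are isometric. By Theorem~\ref{limsup} this limit is $\|\xi_0\|_{C^*_X(G_0)}$. This proves (i).

By approximation, the limit in (ii) exists for all continuous sections, and its norm is $\|b_0\|$. So it depends only on $b_0$, and defines an isometric $*$-homomorphism. The last assertion in (ii) is part of Theorem~\ref{limitexists}. The fiberwise isomorphisms in (iii) carry continuous sections to continuous sections, by the definition of $\alpha$, and so they form an isomorphism of fields \cite[10.2.4]{Dixmier}. Part (iv) follows from Theorem~\ref{rescale}.
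\end{proof}

For $X=G$ the only limit subgroup is the trivial one, and the algebras are $C^*(G_0)$ and $C^*_r(G)$. In general the theorem relates the spectra on the two sides as follows.

\begin{corollary}
Let $\nu\in\fa_P^+$ and $\vartheta\in\widehat{K\cap L_P}$. The irreducible representation of $G_0$ induced from $\vartheta\otimes e^{i\nu}$ factors through $C^*_X(G_0)$ if and only if $\vartheta$ occurs in some $\tau$ for which $\pi_{P,\tau,\nu}$ is weakly contained in $L^2(X)$.
\end{corollary}

\begin{proof}
The irreducible representations of a subalgebra are those contained in restrictions of irreducible representations of the whole algebra \cite[2.10.2]{Dixmier}. Apply Theorem~\ref{main}(ii), and decompose $\rho_d$ according to the $(K\cap L_P)$-types of $\tau$.
\end{proof}

\subsection{Symmetric spaces}
Let $\sigma$ be an algebraic involution of $G$ that commutes with $\theta$, and let $H$ be an open subgroup of $G^\sigma$. Write $\mathfrak g=\mathfrak h\oplus\mathfrak q$ for the eigenspace decomposition, and put $H_0=(K\cap H)\ltimes(\fs\cap\mathfrak h)$.

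\begin{theorem}
If $X=G/H$, then $C^*_X(G_0)$ is the image of $C^*(G_0)$ on $L^2(G_0/H_0)$. Thus the algebras generated by the representations $L^2(G_t/H)$, for $t>0$, and $L^2(G_0/H_0)$ form the mapping cone field of a Mackey embedding.
\end{theorem}

\begin{proof}
The group $H_0$ is the limit of $H\subseteq G_t$. We must show that $L^2(G_0/H')$ is weakly contained in $L^2(G_0/H_0)$ for every limit subgroup $H'$. In this proof we use an invariant form on $\mathfrak g$ that is also $\sigma$-invariant.

Let $\fa_{\mathfrak q}$ be maximal abelian in $\fs\cap\mathfrak q$. Since $G=K\exp(\fa_{\mathfrak q})H$, we may assume after a conjugation that $H'$ is the limit of $\exp(Z_n)H\exp(-Z_n)\subseteq G_{t_n}$, with $Z_n\in\fa_{\mathfrak q}$. Pass to a subsequence along which $\beta(Z_n)/t_n$ converges in $[-\infty,\infty]$ for every root $\beta$ of $\fa_{\mathfrak q}$. Let $\mathfrak b\subseteq\fa_{\mathfrak q}$ be the common kernel of the roots with finite limit. The component of $Z_n$ orthogonal to $\mathfrak b$ is $t_nY_n$, with $Y_n$ convergent. Removing it only conjugates $H'$ by a translation in $G_0$, so we assume that $Z_n\in\mathfrak b$.

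Then $H'$ contains the centralizers of $\mathfrak b$ in $K\cap H$ and in $\fs\cap\mathfrak h$. Let $\beta$ be a root that is nonzero on $\mathfrak b$, so that $|\beta(Z_n)|/t_n\to\infty$. The space $\mathfrak g_\beta$ is spanned by vectors $U$ with $\sigma U=\pm\theta U$. For these, $\Ad_{\exp Z_n}(U+\sigma U)$ is proportional to
\[
t_n(U-\theta U)+t_n\bigl(\coth\beta(Z_n)\bigr)^{\pm1}(U+\theta U).
\]
The second coefficient tends to $0$, so $H'$ contains the line in $\fs$ through $U-\theta U$. Therefore $H'$ contains $H_{\mathfrak b}=K_{\mathfrak b}\ltimes\mathfrak z^\perp$, where $K_{\mathfrak b}$ and $\mathfrak z$ are the centralizers of $\mathfrak b$ in $K\cap H$ and in $\fs\cap\mathfrak q$, and $\mathfrak z^\perp$ is taken in $\fs$. As $H'$ is amenable, $L^2(G_0/H')$ is weakly contained in $L^2(G_0/H_{\mathfrak b})$.

The Fourier transform identifies the last space with $L^2(K\times_{K_{\mathfrak b}}\mathfrak z^*)$. Every $K_{\mathfrak b}$-orbit in $\mathfrak z$ meets $\fa_{\mathfrak q}$, and generic points of $\fa_{\mathfrak q}$ have stabilizer $M=Z_{K\cap H}(\fa_{\mathfrak q})$. So this representation is weakly equivalent to the family $\Ind_{M\ltimes\fs}^{G_0}e^{i\nu}$, $\nu\in\fa_{\mathfrak q}^*$. The family does not depend on $\mathfrak b$, and for $\mathfrak b=0$ we have $H_{\mathfrak b}=H_0$.
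\end{proof}

\subsection{The Connes--Kasparov map}
By Theorem~\ref{main}(iii) and the homotopy argument in \cite[Sec.\,7.3]{CHR}, the $K$-theory map defined by the field $\{C^*_X(G_t)\}$ is the one induced by $\alpha$. By part (iv) this is so in real $K$-theory too.

\begin{corollary}
For $X=G$, the embedding $\alpha$ of real $C^*$-algebras induces an isomorphism in $KO$-theory.
\end{corollary}

\begin{proof}
Its complexification induces the Connes--Kasparov map, which is an isomorphism \cite{CEN}. A real $C^*$-algebra whose complexification has zero $K$-theory has zero $KO$-theory \cite{BK}. Apply this to the mapping cone algebra of $\alpha$.
\end{proof}

\begin{remark}
There is no such isomorphism for general $X$. If $G=\mathrm{SL}(2,\R)$ and $X=G/K$, then $C^*_X(G)=C_0([0,\infty),\mathfrak K(\ell^2(2\Z)))$, which has zero $K$-theory. The algebra $C^*_X(G_0)$ is isomorphic to the subalgebra of functions that are diagonal at $0$. Its $K_0$-group is the kernel of the summation map $\bigoplus_{2\Z}\Z\to\Z$.
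\end{remark}

\subsection{The role of the algebraic hypothesis}
One might hope that Theorem~\ref{main} holds for $G/H$ whenever $H$ is closed and has finitely many components. This is false, whatever fiber is placed at $t=0$. Let $k_s$ denote rotation through the angle $s$.

\begin{theorem}
Let $G=\R_{>0}\times\mathrm{SL}(2,\R)$, let $H=\{(e^s,k_s):s\in\R\}$, and let $X=G/H$. There is $\xi\in C_c^\infty(\bG)$ such that $\beta_t(\lambda_X(\xi_t))$ has no limit as $t\to0$, for any continuous family of automorphisms $\beta_t$ of $C^*_X(G)$.
\end{theorem}

\begin{proof}
Identify $X$ with $\mathrm{SL}(2,\R)$. The central factor $\R_{>0}$ acts through right translations by $\mathrm{SO}(2)$. So $\lambda_X$ is the sum over $n\in\Z$ of representations $e^{ins}\otimes\lambda_n$, with $\lambda_n$ induced from a character of $\mathrm{SO}(2)$. The projections $p_n$ onto the summands are central multipliers of $C^*_X(G)$. We may assume that $\beta_1$ is the identity. In each irreducible representation $\beta_t(p_n)$ is $0$ or $1$, and it is continuous in $t$. Hence $\beta_t(p_n)=p_n$.

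Put $\xi_t(e^s,g)=\phi(s/t)\eta_t(g)$. Here $\phi\in C_c^\infty(\R)$ is nonzero with integral $0$, and $\eta\ge0$ is a smooth, compactly supported function on the family for $\mathrm{SL}(2,\R)$, with $\int\eta_0=1$. Then
\[
p_n\lambda_X(\xi_t)=\widehat\phi(tn)\,\lambda_n(\eta_t),
\]
which tends to $0$ for each $n$. So the only possible limit of $\beta_t(\lambda_X(\xi_t))$ is $0$.

But for even $n$, the representation $\lambda_n$ weakly contains the spherical principal series representation $\pi_0$ with $\nu=0$. Evaluating on the spherical vector shows that $\|\pi_0(\eta_t)\|\to1$. Therefore $\liminf_{t\to0}\|\lambda_X(\xi_t)\|\ge\sup|\widehat\phi|>0$, and the limit cannot be $0$.
\end{proof}

\end{document}
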